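\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmG}{Theorem G}
\newtheorem*{thmR}{Theorem R}
\newtheorem*{thmP}{Theorem P}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{conv}[lem]{Convention}
\newtheorem{example}[lem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}

\title{Jacobian Roots of a General Pair of Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuo and Parusi\'nski located the Newton-Puiseux roots of the Jacobian of two plane germs on the tree of the pair, except in its collinear parts, where the tree need not determine their position. We construct from the resolution graph a sum of fundamental cycles which gives the best possible lower bound for the order of the Jacobian along every exceptional curve. The bound is attained on a Zariski dense open set of pairs with the given graph. For these pairs we find the position of every root and the irreducible factorisation of the Jacobian.

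We also give a necessary and sufficient condition for all pairs with a given graph to have their Jacobian roots in the same positions. Multiple and common factors are allowed, and the results extend to rational surface singularities.
\end{abstract}

\maketitle

Let $f,g:(\C^2,0)\to(\C,0)$ be non-zero holomorphic germs, written in coordinates $(x,y)$, and let $J:=f_yg_x-f_xg_y$.

\begin{defn}[\cite{KP}]
The \emph{polar roots} of $(f,g)$ are the Newton-Puiseux roots $x=\gamma(y)$ of $J$ along which $fg$ does not vanish.
\end{defn}

Kuo and Parusi\'nski \cite{KP} arrange the roots of $fg$, assumed simple, in a tree $T(f,g)$ of bars and trunks, and ask where the polar roots leave it. At the point of height $h$ on the path to a root $\lambda$, and for a germ $H$, put
\[
\nu_H:=\ord_y H(\lambda(y)+zy^h,y),\qquad z\in\C\text{ generic}.
\]
The function $\nu_J$ records all the places where polar roots leave the tree. Write
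\[
\nu_J=\nu_f+\nu_g-h-1+\delta .
\]
The tree is \emph{collinear} where $\nu_g/\nu_f$ is locally constant. Elsewhere $\delta=0$, and Theorems T and N of \cite{KP} locate the polar roots. In a collinear part $\delta>0$. Theorem C of \cite{KP} counts the roots lost there but does not locate them, and the examples in \cite[\S5]{KP} show that the tree need not determine their position.

Two questions remain. Where are these roots for almost all pairs with a given tree? For which trees are they always in the same place? We answer both in \S\ref{Results}.

Suppose for instance that $y=0$ is not tangent to $fg=0$. A collinear bar corresponds to an exceptional curve $E$ of the resolution of $fg=0$. Let $Z$ be Artin's fundamental cycle of the connected union of collinear curves containing $E$. We prove that on this bar
\[
\delta\ \ge\ Z(E)/\ord_E(y),
\]
\emph{with equality for a general pair}. The Jacobian curve of a general pair is resolved by blowing up each crossing point once more, and we give the number of its branches on each exceptional curve. The same cycle $Z$ enters the criterion which decides, edge by edge, whether $\delta$ is the same for all pairs.

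\smallskip
For $g=y$ the position of the polar roots is given by the theorem of Kuo and Lu \cite{KL}. The polar curve of a general irreducible curve of given topological type was found by Casas-Alvero \cite{CA}; see also \cite{HHH}. For two functions on a normal surface, Michel \cite{Mi} computed a weighted total of the polar branches in each collinear zone; see also \cite{MM}. Cherik \cite{Ch}, extending \cite{BFP}, showed by adjunction that the distribution of these branches is equivalent to certain analytic invariants, the inner rates. This restricts the possible distributions, in the spirit of the ``polar exploration'' of \cite{BFNP}, but does not select the general one.

Our formula \eqref{P} is the same use of adjunction. What we add is the value of the inner rates of a general pair, and the criterion for rigidity. The expansion of $g$ in powers of $f$ in Lemma \ref{expand} is a local form of the iterated pencils of Delgado and Maugendre \cite{DM}. Our deformations imitate Schiffer's variations of Riemann surfaces. Building plane germs by gluing along the exceptional curve is a familiar method for foliations \cite{LN}.

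\smallskip
\noindent{\bf Conventions.} The coefficient of $E$ in a divisor $H$ is written $H(E)$. Surfaces are germs along their compact curves. A \emph{curvette} of $E$ is a smooth disc meeting $E$ transversally at one point.

\section{The graph model $\Gamma(f,g)$.}\label{Model}

We work on a resolution, and do not assume that it contracts to a smooth point. Let $X$ be a smooth complex surface and $A\subset X$ a connected compact curve with negative definite intersection matrix. A \emph{pair} on $X$ consists of non-zero holomorphic functions $f,g$, vanishing on $A$, such that the reduced divisor $D:=\{fg=0\}$ has smooth components and normal crossings. Put
\[
F:=\dv f,\qquad G_0:=\dv g .
\]

From now on a \emph{curve} is a component of $A$. The other components of $D$ are \emph{arrows}; there is at least one, by negative definiteness. The singular points of $D$ are \emph{nodes}, and $\val(E)$ is the number of nodes on $E$. We may also mark one curvette $L$, through a point which is not a node. This \emph{marked point} and the nodes are the \emph{special points}.

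The \emph{type} $\Gamma=\Gamma(f,g)$ is the dual graph of $D\cup L$, weighted by the genera and self-intersections of the curves and by the coefficients of $F$ and $G_0$.

\begin{conv}\label{mid}
We begin by blowing up every node once, and call the new curves \emph{midpoints}. Thus every node of $X$ lies on a midpoint.
\end{conv}

Let $C$ be a connected union of curves. Its \emph{fundamental cycle} $Z_C$ is the least cycle $Z>0$ on $C$ with $Z\cdot E\le0$ for all $E\subset C$. All its coefficients are positive. A function $w$ which is holomorphic near $C$ and vanishes on $C$ is a section of $\OO(-Z_C)$. We write $w[q]$ for the value of this section at $q\in C$.

We call $C$ \emph{rational} if it contracts to a rational singularity or a smooth point. We use two classical facts (\cite{A}, \cite{Li}), where $\chi(Y):=-Y\cdot(Y+K_X)/2$.
\begin{itemize}
\item[(A1)] $C$ is rational if and only if $\chi(Y)\ge1$ for every cycle $Y>0$ on $C$. In that case $C$ is a tree of projective lines, $\chi(Z_C)=1$, and all connected unions of curves of $C$ are rational.
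\item[(A2)] If $C$ is rational, every divisor near $C$ which has degree $0$ on each curve of $C$ is principal near $C$.
\end{itemize}
In particular, take $-Z_C\cdot E$ curvettes of each curve $E$ of a rational $C$, away from the nodes. Their sum with $Z_C$ is the divisor of a function $v$, and $v[q]\ne0$ at every node $q$ of $C$.

For a divisor $H$ supported on $D$ and a node $q\in E\cap E'$, put, up to sign,
\[
\Delta_q(H):=\begin{vmatrix}F(E)&F(E')\\H(E)&H(E')\end{vmatrix}.
\]
We say $q$ is \emph{$H$-collinear} if $\Delta_q(H)=0$. A curve is $H$-collinear if all its nodes are. \emph{Collinear} alone means $G_0$-collinear.

\begin{defn}
For $j\ge1$, the \emph{blocks of level $j$} are the connected components of the union of the $G_{j-1}$-collinear curves, and
\[
G_j:=G_{j-1}+\sum_{C\text{ of level }j}Z_C .
\]
The sequence is eventually constant (Lemma \ref{comb}). Let $G$ be its last term. For a curve $E$ of genus $g_E$, put
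\begin{equation}\label{P}
P(E):=(K_X+D-F-G)\cdot E=2g_E-2+\val(E)-G\cdot E .
\end{equation}
\end{defn}

The \emph{level} of a node $q$ is the least $j$ with $\Delta_q(G_j)\ne0$. The level of a curve is the least level of its nodes. An \emph{exit} of a block $C$ is a node where $C$ meets a curve not in $C$, called the \emph{outer curve} of the exit. All this depends only on $\Gamma$.

\begin{example}\label{cusp}
Let $f=x^2-y^3$ and $g=f+y^4$. We do not display the midpoints. There are five curves $E_1,\dots,E_5$, with self-intersections $-3,-2,-2,-2,-1$. The curve $E_3$ meets $E_1,E_2,E_4$, while $E_5$ meets $E_4$ and the two arrows. Both $F$ and $G_0$ have coefficients $(2,3,6,7,8)$.

The block of level $1$ is $E_1\cup\dots\cup E_4$, with fundamental cycle $(1,1,2,1,0)$. After it is added only $E_2$ remains collinear. Hence $G-G_0=(1,2,2,1,0)$ and $P=(0,1,1,0,0)$.
\end{example}

\section{The main results.}\label{Results}

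Let $\Gamma$ be the type of a pair. \emph{We assume that its blocks of level $1$ are rational.} By (A1) this is automatic in the plane and on every rational singularity. Example \ref{genus2} shows that it cannot simply be dropped.

\begin{thmB}
For every pair of type $\Gamma$, the form $df\wedge dg$ defines a holomorphic section $\theta$ of $\OO(K_X+D-F-G)$. That is, for every component $E$ of $D$,
\[
\ord_E(df\wedge dg)\ge F(E)+G(E)-1 .
\]
\end{thmB}

On a curve of level $0$, away from the nodes, $\theta$ has the same zeros as the residue of $d\log f\wedge d\log g$. This residue corresponds to the rational function which \cite{KP} attaches to a non-collinear bar.

\begin{defn}
A pair is \emph{general} if $\theta$ vanishes at no special point and has only simple zeros on each curve.
\end{defn}

By \eqref{P}, $\theta|_E$ is a section of a bundle of degree $P(E)$. So for a general pair all the inequalities of Theorem B are equalities. The \emph{polar curve}, which is the closure of $\{df\wedge dg=0\}\setminus D$, is then reduced and consists of $P(E)$ curvettes of each $E$, through distinct non-special points.

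A \emph{deformation} of a pair is a threefold with a submersion $t$ to $\C$, whose zero fibre is $X$, together with extensions of $f,g$ and $L$. We require that near each point of $A$ there are coordinates $(s,z,t)$ in which $f$, $g$ and an equation of $L$ are monomials in $s,z$ times units. The nearby fibres are then pairs of the same type.

\begin{thmG}
A general pair remains general under small deformations. Every pair of type $\Gamma$ can be made general by finitely many successive deformations, each arbitrarily small. In particular general pairs exist, and Theorem B is sharp for all components at once.
\end{thmG}

Now suppose $A$ is rational. Two nodes of a block $C$ are \emph{tied} in $C$ if they are equal, or if $Z_C\cdot E=0$ for every curve $E$ in the shortest chain joining them.

\begin{defn}
Every node of level $0$ is \emph{fixed}. A node of level $j\ge1$ is fixed if it is tied, in its block of level $j$, to an exit whose outer curve $E$ has $P(E)=0$ and carries a fixed node of level $j-1$. The marked point is fixed if its curve $E$ has $P(E)=0$ and carries a fixed node.
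\end{defn}

\begin{thmR}
Let $A$ be rational and let $q$ be a special point. Then $\theta(q)\ne0$ for every pair of type $\Gamma$ if and only if $q$ is fixed.
\end{thmR}

We return to plane germs. Blow up the origin, resolve $yfg=0$ minimally, and apply Convention \ref{mid}. The strict transform $L$ of $y=0$ is a distinguished arrow if $y$ divides $fg$; otherwise we mark it. Let $\Theta$ be the subtree of $\Gamma$ spanned by $L$ and the arrows. Its edges are special points. Put $i(E):=\ord_E y$.

We use the standard dictionary between trees and resolutions (\cite{W}, \cite{GGP}). The tree $\Theta$ is the quotient of $T(f,g)$ by conjugation of roots. At a curve $E$ of $\Theta$,
\begin{equation}\label{dict}
\nu_H=\frac{\ord_EH}{i(E)},\qquad h+1=\frac{1+\ord_E(dx\wedge dy)}{i(E)} .
\end{equation}
Inside an edge $q$, the valuations $\nu$ are monomial at $q$, with positive weights. A curvette of any curve $E$, through a non-special point, has $i(E)$ roots. They leave the tree at the vertex of $\Theta$ nearest to $E$.

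Write $f=u\prod c_k^{r_k}$ and $g=u'\prod c_k^{s_k}$, where $u,u'$ are units and the $c_k$ are the distinct irreducible factors of $fg$.

\begin{thmP}
Let $\Gamma$ be the type of any pair of plane germs.
\begin{itemize}
\item[(i)] For large $N$, the $N$-jets of $(u,u',c_1,c_2,\dots)$, over all pairs of type $\Gamma$, form an irreducible constructible set. It has a Zariski dense open subset over which all pairs are general.
\item[(ii)] For a general pair,
\[
J=\mathrm{unit}\cdot\prod_kc_k^{r_k+s_k-1}\cdot\prod_E\prod_{l=1}^{P(E)}J_{E,l},
\]
where the $J_{E,l}$ are irreducible and define curvettes of $E$ through distinct non-special points. Thus each curve $E$ accounts for $i(E)P(E)$ polar roots, which leave the tree at the vertex of $\Theta$ nearest to $E$. There are no others.
\item[(iii)] At each curve $E$ of $\Theta$, every pair has $\delta\ge(G-G_0)(E)/i(E)$. Equality holds for a general pair.
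\item[(iv)] The function $\nu_J$ on an edge $q$ of $\Theta$ is the same for all pairs of type $\Gamma$ if and only if $q$ is fixed. Suppose $F$ and $G_0$ are not proportional. Then the number of polar roots leaving at each point of $\Theta$ is the same for all pairs of type $\Gamma$ if and only if every edge of $\Theta$ is fixed.
\item[(v)] Suppose $y=0$ is not tangent to $fg=0$, or $y$ divides $fg$. Then every node of $\Theta$ has level at most $1$. Hence $G$ may be replaced by $G_1$ in \textup{(iii)}. Also, a collinear node of $\Theta$ is fixed if and only if it is tied to an exit whose outer curve has exactly two non-collinear nodes.
\end{itemize}
\end{thmP}

\section{Lemmas.}\label{Lemmas}

\begin{lem}\label{comb}
\begin{itemize}
\item[(a)] If $\Delta_q(G_j)\ne0$, the coefficients on the two components through $q$ do not change after step $j$.
\item[(b)] An exit of a block of level $j$ has level $j$, and its outer curve has level $j-1$. Each block of level $j+1$ is a proper part of a block of level $j$, so the construction stops.
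\item[(c)] Every $G_j$-collinear node lies on a block of level $j+1$. So all levels are finite, and a node of level $j\ge1$ lies on exactly one block of level $j$.
\item[(d)] Let $A$ be rational. Then $Z_C\cdot E=1$ for each outer curve $E$ of a block $C$. Moreover, if a curve $E$ of level $j$ has $n(E)$ nodes of level $j$, then
\[
P(E)=n(E)+d(E)-2,\qquad d(E):=-G_j\cdot E .
\]
Here $d(E)=0$ if $j=0$. Otherwise $d(E)=-Z_C\cdot E$, where $C$ is the block of level $j$ containing $E$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Neither component lies in a block of level $j+1$. So $\Delta_q(G_{j+1})=\Delta_q(G_j)$, and we repeat. It follows that the blocks are nested.

(b) A block $C$ of level $j$ meets some other component $E'$ of $D$, since $D$ is connected and has an arrow. Let $q\in E\cap E'$ be such a node, with $E\subset C$. We have $F(E')>0$, since otherwise collinearity would give $G_{j-1}(E')=0$ and $E'\not\subset D$. As $E'$ is in no block of level $j$,
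\[
\Delta_q(G_j)=-F(E')Z_C(E)\ne0 .
\]
Thus $q$ has level $j$, and $E$ is in no later block. If $E'$ is a curve, its level is at most $j-1$. If moreover $j\ge2$, then $E'$ lies in the block of level $j-1$ containing $C$, for otherwise $q$ would have level $j-1$. So $E'$ has level $j-1$.

(c) Let $M$ be a midpoint, with neighbours $E',E''$. If $H\cdot M=0$, then $H(M)=H(E')+H(E'')$. The same holds for $F$, so the determinants of $H$ at the two nodes of $M$ agree up to sign. It is therefore enough to show that, for each $j$, either $G_j\cdot M=0$ or neither node of $M$ is $G_j$-collinear.

This holds for $j=0$. By (a), the only case to consider in the induction is that $G_j\cdot M=0$ and $M$ lies in a block $C$ of level $j+1$. If $C=M$, both nodes have level $j+1$, by the proof of (b). If $C\ne M$, then $Z_C$ is the pull-back of the fundamental cycle obtained after contracting $M$. So $Z_C\cdot M=0$, and $G_{j+1}\cdot M=0$.

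(d) By (A1), $1\le\chi(Z_C+E)=2-Z_C\cdot E$, which gives the first assertion. Let $E$ have level $j$. By (c), its other $\val(E)-n(E)$ nodes are exits of blocks of level $j+1$. Hence, by (a) and (b), $G\cdot E=G_j\cdot E+\val(E)-n(E)$. Substitute this in \eqref{P}. Finally, if $j\ge1$ then $G_{j-1}$ is proportional to $F$ near $E$, so $G_{j-1}\cdot E=0$.
\end{proof}

\begin{lem}\label{expand}
Near a block $C$ of level $j$ we can write
\begin{equation}\label{exp}
f=\varphi^a,\qquad g=Q(\varphi)+\varphi^bw .
\end{equation}
Here $\varphi,w$ are holomorphic, $w$ vanishes on $C$, and $b\dv\varphi=G_{j-1}$. The order of the polynomial $Q$ is an integer $b_0\le b$ with $b_0\dv\varphi=G_0$.
\end{lem}

\begin{proof}
Near $C$ write $F=aF'$, where the coefficients of $F'$ are coprime integers. All nodes on $C$ are collinear for $G_0$ and for $G_{j-1}$. So $G_0=b_0F'$ and $G_{j-1}=bF'$, with integers $b_0\le b$. By (A2), $F'=\dv\varphi$. The unit $f/\varphi^a$ is constant on $C$, so it has an $a$th root near $C$. We absorb this root in $\varphi$.

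If $j=1$, then $g/\varphi^b$ is a constant $c$ on $C$, and we take $w=g/\varphi^b-c$.

Let $j\ge2$, and let $g=Q_-(\varphi_-)+\varphi_-^{b_-}w_-$ be the expansion near the block $C_-\supset C$ of level $j-1$. Near $C$, the divisor of $\varphi_-$ is an integer multiple of $F'$, and both $\varphi_-$ and $\varphi$ are roots of $f$. Hence $\varphi_-$ is a constant times a power of $\varphi$, and $Q_-(\varphi_-)$ is a polynomial in $\varphi$. The remainder $\varphi_-^{b_-}w_-$ vanishes on $G_{j-2}+Z_{C_-}$, which equals $G_{j-1}$ near $C$. So it has the form $\varphi^b(c+w)$ with $w|_C=0$.

Finally, $g/\varphi^{b_0}$ is a unit and $\varphi^{b-b_0}w$ vanishes on $C$. So $Q$ has order $b_0$.
\end{proof}

In local coordinates with $\varphi=s^mz^{m'}$, an expansion \eqref{exp} gives
\begin{equation}\label{xi}
df\wedge dg=a\,\varphi^{a+b}\,(\xi w)\,\frac{ds}s\wedge\frac{dz}z,\qquad
\xi:=mz\frac{\partial}{\partial z}-m's\frac{\partial}{\partial s}.
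\end{equation}

\begin{lem}\label{node}
The meromorphic section $\theta$ is holomorphic at every node $q$. If $q$ has level $0$, then $\theta(q)\ne0$. If $q$ has level $j\ge1$, then $\theta(q)$ is a non-zero multiple of $w[q]$, for any expansion as in Lemma \ref{expand} near its block of level $j$.
\end{lem}

\begin{proof}
Near a node of level $j$ we have $G=G_j$. For $j=0$, use
\[
df\wedge dg=fg\,(\Delta_q(G_0)+\cdots)\,\frac{ds}s\wedge\frac{dz}z .
\]
For $j\ge1$ write $w=s^lz^{l'}w_1$, where $l,l'$ are the coefficients of $Z_C$. Then
\[
\xi w=s^lz^{l'}\bigl[(ml'-m'l)w_1+\xi w_1\bigr].
\]
By \eqref{xi}, the bracket is $\theta$ up to a unit. Now $\xi w_1$ vanishes at $q$, and $a(ml'-m'l)=\Delta_q(G_j)\ne0$.
\end{proof}

The next lemma is the usual precaution in gluing germs.

\begin{lem}\label{glue}
For $i=1,2$, let $A_i$ be a compact subset of a complex manifold $X_i$. Let $\psi$ map an open set $U\subset X_1$ biholomorphically onto an open set of $X_2$. Suppose $A_1\cap\psi^{-1}(A_2)$ is compact. Then small neighbourhoods of $A_1$ and $A_2$, glued by $\psi$ near this set, form a complex manifold.
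\end{lem}

\begin{proof}
Choose an open $U'\supset A_1\cap\psi^{-1}(A_2)$ with compact closure in $U$. By compactness, $A_1,A_2$ have neighbourhoods $V_1,V_2$ with $\partial U'\cap V_1\cap\psi^{-1}(V_2)=\emptyset$. Glue them along $U'\cap V_1\cap\psi^{-1}(V_2)$. The graph of the gluing map is closed in $V_1\times V_2$, so the result is Hausdorff.
\end{proof}

In particular we can \emph{plumb} line bundles over $\PP^1$, exchanging base and fibre coordinates at the nodes. This realises any weighted tree of projective lines, with nodes at arbitrarily prescribed distinct points.

\begin{lem}\label{vary}
Let $C$ be a block, or a point of $A$ which is not a node. Suppose \eqref{exp} holds near $C$, with $\varphi,w$ holomorphic, $Q$ a convergent power series, and $b\dv\varphi\ge G_0$. Suppose $w$ is non-constant on each local branch of $A$ which meets $C$ and is not contained in $C$. Then for any $v$ holomorphic near $C$ there is a deformation which, near $C$, is the product $X\times\C$ with the functions
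\begin{equation}\label{gt}
f=\varphi^a,\qquad g_t=Q(\varphi)+\varphi^b(w+tv).
\end{equation}
\end{lem}

\begin{proof}
Where such a branch meets $C$, take coordinates in which the branch is $s=0$ and $\varphi=s^mz^{m'}$. Here $m>0$. On the branch $\xi w=mz\,\partial w/\partial z$. So we can choose a small closed disc in the branch, centred at $z=0$, such that $\xi w$ has no zero on its boundary circle $\gamma$.

By the implicit function theorem, there is a unique holomorphic function $\tau(s,z,t)$ near $\gamma\times\{0\}$ which vanishes for $t=0$ and satisfies
\[
w(e^{-m'\tau}s,\,e^{m\tau}z)=w(s,z)+t\,v(s,z).
\]
The map $\psi(s,z,t):=(e^{-m'\tau}s,e^{m\tau}z,t)$ is the identity for $t=0$, so it is biholomorphic near $\gamma\times\{0\}$. It preserves $\varphi$. Hence $f\circ\psi=f$ and $g\circ\psi=g_t$.

Let $A_1$ be the union of $C$ and the discs, and $A_2$ the closure of $A\setminus A_1$. Their intersection is the union of the circles. By Lemma \ref{glue}, we can glue neighbourhoods of $A_1\times\{0\}$ and $A_2\times\{0\}$ in two copies of $X\times\C$ by the maps $\psi$. The functions $(f,g_t,t)$ on the first piece match $(f,g,t)$ on the second, and the zero fibre is the germ $X$.

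Since $\varphi^bv/g$ is holomorphic, $g_t$ is $g$ times a unit. The marked curvette is extended as a product in the piece which contains it. So this is a deformation.
\end{proof}

For Theorem R we need changes which are not small.

\begin{lem}\label{graft}
Let $A$ be rational. Take a general pair and a block $C$, with expansion \eqref{exp}. Let $X'$ be a surface containing a configuration $C'$ with the same weighted graph as $C$, together with a curvette for each other component of $D$ meeting $C$. Let $\varphi',w'$ be holomorphic near $C'$. Suppose $\dv\varphi'$ corresponds to $\dv\varphi$, that $w'|_{C'}=0$, and that $w'[q]\ne0$ at every exit $q$.

Then there is a pair of type $\Gamma$ which, near this block, is $X'$ with the functions $\varphi'^a$ and $Q(\varphi')+\varphi'^bw'$.
\end{lem}

\begin{proof}
Let $q$ be an exit. By Lemma \ref{comb}(d), $Z_C$ has coefficient $1$ on the curve of $C$ through $q$. By Lemma \ref{node}, $w[q]\ne0$. So $w$ is a local equation of that curve, and there are coordinates with $w=z$ and $\varphi=s^mz^{m'}$. The same is true of $w'$ and $\varphi'$.

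Identify these coordinates. By Lemma \ref{glue}, this glues a neighbourhood of $C'$ to a neighbourhood of the closure of $A\setminus C$. The functions match. Since $Q$ has order $b_0\le b$, the function $Q(\varphi')+\varphi'^bw'$ is $\varphi'^{b_0}$ times a unit. So the divisors are unchanged, and it remains only to mark a curvette if $\Gamma$ requires one.
\end{proof}

\begin{lem}\label{tied}
Let $q,q'$ be nodes of a block $C$, and let $w$ range over the functions near $C$ vanishing on $C$. If $q,q'$ are tied, then $w[q]=0$ if and only if $w[q']=0$. If they are not tied, some $w$ has $w[q]=0\ne w[q']$.
\end{lem}

\begin{proof}
A section of a bundle of degree $0$ on a curve vanishes everywhere or nowhere. This proves the first assertion.

Otherwise some curve $E$ of the chain has $Z_C\cdot E<0$. By (A2), there are $w_1,w_2$ whose divisors are $Z_C$ plus curvettes away from the nodes, and differ only in the position of one curvette of $E$. Then $w_1/w_2$ has degree $1$ on $E$, and is a non-zero constant on every other curve of $C$. So its values at $q$ and $q'$ differ. A linear combination of $w_1$ and $w_2$ has the required property.
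\end{proof}

\section{Proofs.}\label{Proofs}

Every component of $D$ carries a node. So Theorem B follows from Lemma \ref{node}.

\begin{proof}[Proof of Theorem G]
In a deformation, Theorem B applies to every nearby fibre. Hence $\theta$ varies holomorphically with $t$. Non-vanishing at a special point and simplicity of a zero therefore persist for small $t$. This proves the first assertion.

Take any pair. We first remove the zeros of $\theta$ at nodes, by induction on the level. There are none at level $0$. Suppose there are none at levels below $j$, and let $C$ be a block of level $j$, with expansion \eqref{exp}.

Each outer curve $E$ carries a node of level $j-1$. So $\theta|_E\not\equiv0$ and $G(E)=G_{j-1}(E)$. By \eqref{xi}, $w$ is non-constant on $E$ near the exit. Choose $v$ vanishing on $C$, with $v[q]\ne0$ at every node of $C$, and apply Lemma \ref{vary}. For small $t\ne0$ we have $(w+tv)[q]\ne0$ at all these nodes. By Lemma \ref{node}, the new $\theta$ is non-zero at the nodes of level $j$ on $C$. What was gained earlier persists. Treating the blocks in turn, we reach a pair for which $\theta$ vanishes at no node.

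Now let $p\in E$ be a multiple zero of $\theta|_E$. Put $a=F(E)$ and $b=G(E)$, and take coordinates at $p$ with $f=s^a$. By Theorem B, $s^b$ divides $\partial g/\partial z$. So $g=Q(s)+s^bw$, where $Q(s)=g(s,0)$, and $\theta$ is $\partial w/\partial z$ up to a unit. As $\theta|_E\not\equiv0$, Lemma \ref{vary} applies with $\varphi=s$ and $v=z$. It replaces $\partial w/\partial z$ by $\partial w/\partial z+t$. For small $t\ne0$, the zeros on $E$ near $p$ are then simple and different from $p$.

This step increases the number of distinct zeros, so after finitely many steps all zeros are simple. If one is at the marked point, the same step removes it.
\end{proof}

\begin{proof}[Proof of Theorem R]
We treat the nodes by induction on the level. Level $0$ is settled by Lemma \ref{node}. Let $q$ have level $j\ge1$, and let $C$ be its block of level $j$.

Suppose $q$ is tied to no exit, so that it is not fixed. Start from a general pair. For each exit, Lemma \ref{tied} gives a section vanishing at $q$ but not at that exit. A general linear combination $w'$ of these vanishes at $q$ and at no exit. (If there are no exits, take $w'=0$.) Lemma \ref{graft}, with $\varphi'=\varphi$, gives a pair with $\theta(q)=0$.

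Suppose $q$ is tied to an exit $q'$, with outer curve $E$. If $q$ is fixed, choose $q'$ as in the definition. By Lemmas \ref{node} and \ref{tied}, for every pair, $\theta(q)=0$ if and only if $\theta(q')=0$.

If $P(E)=0$, then $\theta|_E$ vanishes everywhere or nowhere. The conclusion follows from the induction hypothesis, applied to the nodes of level $j-1$ on $E$.

If $P(E)>0$, then $q$ is not fixed, and we must construct a pair with $\theta(q')=0$. For $j\ge2$, let $C_-$ be the block of level $j-1$ containing $E$. Put $Z:=Z_{C_-}$, and let $\Phi$ be the divisor of $\varphi$ in the expansion \eqref{exp} of a general pair near $C_-$. For $j=1$, put $C_-:=A$, $Z:=G_0$, $\Phi:=F$, $a:=1$ and $b:=0$.

On $\PP^1$ choose distinct points for the $n(E)$ nodes of level $j-1$ of $E$, and $d(E)$ further points. To the node $E\cap E'$ assign the number
\[
\Phi(E)Z(E')-\Phi(E')Z(E),
\]
and to each further point the number $\Phi(E)$. These numbers are non-zero. The displayed expression vanishes at the other nodes of $E$, so their sum is
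\[
\Phi(E)\bigl(Z\cdot E+d(E)\bigr)-Z(E)\,(\Phi\cdot E)=0 .
\]
Thus they are the residues of a form $\eta$ on $\PP^1$ with simple poles at the chosen points and no other poles. By Lemma \ref{comb}(d), $\eta$ has $P(E)>0$ zeros. Place $q'$ at one of them, and the remaining nodes of $E$ anywhere else.

Plumb a copy of $C_-$ using this configuration on $E$. By (A2), it carries a function $\varphi'$ with divisor $\Phi$, and a function $w'$ whose divisor is $Z$ plus curvettes away from the nodes. We take the curvettes of $E$ through the $d(E)$ further points. For $j=1$, $(\varphi',w')$ is already a pair of type $\Gamma$. For $j\ge2$, Lemma \ref{graft} gives one. In both cases, near $E$,
\[
df\wedge dg=a\,\varphi'^{a+b}w'\;d\log\varphi'\wedge d\log w' .
\]
The residue of $d\log\varphi'\wedge d\log w'$ along $E$ is the logarithmic differential of $w'^{\Phi(E)}/\varphi'^{Z(E)}$ restricted to $E$. Comparing poles, we see that it is $\eta$.

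Take coordinates at $q'$ with $E=\{s=0\}$ and $C=\{z=0\}$, and write
\[
d\log\varphi'\wedge d\log w'=\kappa(s,z)\,\frac{ds}s\wedge\frac{dz}z .
\]
Near $q'$, the divisor of $\varphi'^{a+b}w'$ is $F+G_{j-1}$, and $G-G_{j-1}=\dv z$ by Lemma \ref{comb}(d). So $\theta$ is $\kappa/z$ up to a unit, while $\eta=\kappa(0,z)\,dz/z$. As $\eta$ vanishes at $q'$, so does $\theta$.

Finally, let the marked point lie on $E$. If $P(E)>0$, take a general pair and move $L$ to a zero of $\theta$. If $P(E)=0$, then $\theta$ vanishes at the marked point exactly when it vanishes at any given node of $E$, and the result for nodes applies.
\end{proof}

\section{Factors and roots of $J(x,y)$ in the plane.}\label{Plane}

We now prove Theorem P.

\smallskip
(i) Fix an order of the blow-ups. Each centre after the origin is either a prescribed crossing point of the total transform of $y=0$, or an arbitrary smooth point of it on a prescribed exceptional curve. So the sequences of centres form an irreducible variety $S_0$, carrying an algebraic family of surfaces.

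The exceptional part $Y_k$ of $\dv c_k$ depends only on $\Gamma$. The germs whose pull-back vanishes on $Y_k$ form an ideal of colength $\chi(Y_k)$, by the Hoskin--Deligne formula (see \cite[Ch.~4]{CA2}). This colength is constant on $S_0$. So for large $N$ the polynomials of degree at most $N$ in these ideals form a vector bundle over $S_0$. If $c_k$ defines the arrow $L$, we use the multiples of $y$ instead.

Take the fibre product of these bundles with the spaces of $N$-jets of two units. Let $S$ be the open subset where each $c_k$ has exceptional part exactly $Y_k$, and the resulting curvettes and the marked curvette pass through distinct points. Then $S$ is an irreducible family of pairs of type $\Gamma$.

The germ $J_0:=J/\prod c_k^{r_k+s_k-1}$ is a polynomial in $u,u'$, the $c_k$, and their first derivatives. The section $\theta$ is $J_0$, regarded as a section of $\OO(-Y)$ for an exceptional cycle $Y$ depending only on $\Gamma$. Hence, for $N$ large in terms of $\Gamma$, terms of order above $N$ in $u,u',c_k$ affect neither the resolution nor $\theta|_A$. So the set of jets in (i) is the image of $S$, and generality depends only on the jet.

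Since $\theta$ varies algebraically, the general pairs form a Zariski open subset of $S$. To see that it is not empty, take a general pair from Theorem G. By Castelnuovo's criterion, $A$ contracts to a smooth point. The image of $L$ is smooth, since its multiplicity is determined by $\Gamma$, and we take it as $y=0$. Thus the image of this open subset is constructible and dense, and (i) follows.

\smallskip
(ii), (iii) These follow from Theorem B, the description of the polar curve of a general pair, and the dictionary. Indeed, by \eqref{dict},
\[
i(E)\,\delta=\ord_E(df\wedge dg)+1-F(E)-G_0(E).
\]

\smallskip
(iv) Inside an edge $q$, the function $\nu_J$ exceeds its value for a general pair by $\nu(\theta)$. This is positive exactly when $\theta(q)=0$. So the first assertion follows from Theorem R.

For the rest we use a balance formula. Let $\Sigma$ be a union of curves. Let $H,H'$ be divisors of degree $0$ on each of them, supported together with $\Sigma$ on a normal crossing divisor. Summing $H(E)(H'\cdot E)-H'(E)(H\cdot E)$ over $E\subset\Sigma$ gives
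\begin{equation}\label{balance}
\sum_{E\subset\Sigma,\ E'\not\subset\Sigma}(E\cdot E')\bigl[H(E)H'(E')-H(E')H'(E)\bigr]=0 .
\end{equation}
In particular, a node with no arrow on one side of it is collinear. If $F,G_0$ are not proportional there is a non-collinear node, and it therefore belongs to $\Theta$. In particular $J\not\equiv0$.

Let $y^e$ be the highest power of $y$ dividing $J$. Then $\nu_J=e+\sum_\gamma\min\{\ord_y(\gamma-\lambda),h\}$, where $\gamma$ runs over the roots of $J$. So $\nu_J$ determines where the polar roots leave the tree. Conversely, suppose they leave as for a general pair. Then $\nu_J$ can differ from its general value only through extra powers of $y$ or of the $c_k$ in $J$. These would raise $\nu_J$ inside every edge, which is impossible at a non-collinear node. This proves (iv).

\smallskip
(v) Let $q\in E\cap E'$ have level at least $2$. By the proof of Lemma \ref{comb}(b), both $E$ and $E'$ lie in a block $C$ of level $1$. We show that $q$ is not in $\Theta$.

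Let $E_0$ be the curve of $C$ created first, by blowing up a point $p_0$, and let $A_0\subset X$ be the preimage of $p_0$. A curve which meets $A_0$ without lying in it is older than $E_0$. Hence $C\subset A_0$. Let $M$ be the divisor of the pull-back of a general local coordinate at $p_0$. It is supported on $A_0$ and on one curvette of $E_0$, with $M(E_0)=1$ and $Z_C\le M$.

Orient the tree $A_0$ away from $E_0$, and let $q$ point from $E$ to $E'$. Let $\Sigma$ be the part of $A_0$ beyond $q$. By \eqref{balance},
\begin{equation}\label{flux}
\beta:=M(E)F(E')-M(E')F(E)=\sum M(E_1)F(E_2),
\end{equation}
where the sum is over the nodes $E_1\cap E_2$ with $E_1\subset\Sigma$ and $E_2\not\subset A_0$. The same formula holds for every edge of $A_0$, so $F/M$ does not decrease along the orientation. Applied to all of $A_0$, \eqref{balance} shows that the corresponding sum is $F(E_0)$. Therefore
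\[
0\le\beta\le F(E_0)\le F(E)/M(E).
\]

Since $q$ is collinear for $G_0$ and $G_1$, there is $\rho>0$ with $Z_C=\rho F$ on $E$ and $E'$. Suppose $\beta>0$. Then $F(E')/M(E')>\beta$, and $Z_C\le M$ gives $\rho\le M(E')/F(E')<1/\beta$. So the integer
\[
M(E)Z_C(E')-M(E')Z_C(E)=\rho\beta
\]
lies strictly between $0$ and $1$, which is absurd.

Hence $\beta=0$. Every $E_2$ in \eqref{flux} then has $F(E_2)=0$, so it is an arrow with $G_0(E_2)>0$. Since $q$ is collinear, \eqref{balance} for $F,G_0$ on $\Sigma$ shows that there is no such arrow. Thus $\Sigma$ is one whole side of $q$ in $D$, and it carries no arrow.

Moreover $\Sigma$ does not contain the first exceptional curve, which lies in $A_0$ only if it is $E_0$. By hypothesis, $L$ is an arrow or meets that first curve. So $q$ is not in $\Theta$. The last two assertions of (v) follow from Lemma \ref{comb}(a) and (d). \qed

\section{What Theorem G says, and what it does not}\label{Examples}

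In Example \ref{cusp}, the Jacobian of a general pair has two branches: a smooth one on $E_2$ and a cusp on $E_3$. The given pair is not general, since $J=-8xy^3$. Replacing $g$ by $g+yf$ keeps the type and gives $J=-2x(x^2+3y^3)$.

\begin{example}
Suppose the roots of $fg$ are distinct power series in $y$, that $y$ does not divide $fg$, and that the first exceptional curve is not collinear. Leaving the midpoints aside, the curves sit at the integer heights of the tree.

A collinear curve carries no arrow and has $-E^2=\val(E)$. So the fundamental cycles are reduced, and $d(E)$ is the number of non-collinear neighbours of $E$. By Theorem P(v) and Lemma \ref{comb}(d), $P(E)=\val(E)-2+d(E)$. This gives the following rule for a general pair.

\emph{A collinear bar with $l$ trunks accounts for $l-1$ polar roots leaving on it. Each end of a collinear part of the tree accounts for one more, leaving inside that part at distance $1$ from the end.} The only exception is a collinear part which is a single trunk of length $1$. Its block is a midpoint, and two conjugate roots leave halfway up. Also, an edge joining two collinear curves is never fixed.

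Consider the type of \cite[Example 1.1]{KP}, with $0<e<e'$:
\begin{align*}
f&=(x+y)(x-y^{e+1}+y^{e'+1})(x+y^{e+1}+y^{e'+1}),\\
g&=(x-y)(x-y^{e+1}-y^{e'+1})(x+y^{e+1}-y^{e'+1}).
\end{align*}
The four polar roots of a general pair leave at heights $2$, $e+1$, $e'$, $e'$. So for $e\ge2$ three of them climb over the collinear bar. The pairs computed in \cite[\S5]{KP} have two or one, and none of those pairs is general.

The three non-collinear bars have $P=0$. Hence the tree determines the position of the polar roots if and only if $(e,e')=(1,2)$. In that case all four leave on the collinear bar, for every pair.
\end{example}

\begin{example}\label{genus2}
Theorem G can fail when a block is not rational. Let $\mathcal N$ be a line bundle of degree $1$ on a curve $E$ of genus $2$. On the total space of $\mathcal N^{-1}$, let $f$ be given by a section of $\mathcal N^5$ with simple zeros, and let $g=f(1+w)$ with $w|_E=0$. The type does not depend on $\mathcal N$ or $w$. All of $A$ is a block, $F(E)=5$ and $G(E)=6$.

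If $w$ is given by a non-zero section of $\mathcal N$, then $w^5/f$ is non-constant on $E$. So $\theta|_E\not\equiv0$, and this persists under small deformations. If instead $H^0(\mathcal N)=0$, every function vanishing on $E$ does so to order at least $2$, so $\theta|_E\equiv0$. This also persists, by semicontinuity. Thus the type has two different stable behaviours.
\end{example}

\section{Discussions}\label{Disc}

\subsection{Rational singularities}
Take the minimal resolution of a rational surface singularity, and two general elements $f,g$ of its maximal ideal. Their divisors are $Z_A$ plus curvettes through distinct points \cite{A}. So $\Gamma$ depends only on the resolution graph. Apart from midpoints, the blocks of level $1$ are the Tjurina components, that is, the connected components of the union of the curves with $Z_A\cdot E=0$.

By Theorem G, small deformations of the resolution lead to a singularity which carries a general pair of type $\Gamma$. Generality is Zariski open among the pairs taken from a finite-dimensional space of generators of its maximal ideal containing $f$ and $g$. Therefore \emph{for a general rational singularity with a given graph, in the sense of Theorem G, the polar curve of a general plane projection has $P(E)$ curvettes on each curve $E$}. The inner rates are $G(E)/F(E)$. By Theorem B, these are the least possible for the graph.

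When $Z_A$ is reduced, this polar curve was determined by Spivakovsky \cite[III, Theorem 5.4]{S}, for every analytic structure. Inner rates of normal surface singularities, including rational ones, are also studied in the recent preprint \cite{NN}; we have not made a detailed comparison with it.

\subsection{Special pairs and the meromorphic case}
For a pair which is not general, our results give the sharp lower bound for $\nu_J$ and its exact value on the fixed edges. They do not locate the remaining polar roots. Also, ``general'' refers to all holomorphic pairs of a given type, with arbitrary units $u,u'$. We do not treat the monic polynomials with Laurent coefficients of \cite[\S8.3]{KP}, where bars with $\nu_f=\nu_g=0$ can occur.

\begin{thebibliography}{99}

\bibitem{A} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966), 129--136.

\bibitem{BFNP} A. Belotto da Silva, L. Fantini, A. N\'emethi and A. Pichon, \emph{Polar exploration of complex surface germs}, arXiv:2103.15444.

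\bibitem{BFP} A. Belotto da Silva, L. Fantini and A. Pichon, \emph{Inner geometry of complex surfaces: a valuative approach}, arXiv:1905.01677.

\bibitem{CA} E. Casas-Alvero, \emph{Infinitely near imposed singularities and singularities of polar curves}, Math. Ann. 287 (1990), 429--454.

\bibitem{CA2} E. Casas-Alvero, \emph{Singularities of plane curves}, London Math. Soc. Lecture Note Ser. 276, Cambridge Univ. Press, 2000.

\bibitem{Ch} Y. Cherik, \emph{Inner rates of finite morphisms}, arXiv:2210.02949.

\bibitem{DM} F. Delgado and H. Maugendre, \emph{On the image of a curve in a normal surface by a plane projection}, arXiv:2412.13970.

\bibitem{GGP} E. Garc\'{\i}a Barroso, P. Gonz\'alez P\'erez and P. Popescu-Pampu, \emph{The valuative tree is the projective limit of Eggers-Wall trees}, RACSAM 113 (2019), 4051--4105.

\bibitem{HHH} A. Hefez, M. E. Hernandes and M. F. Hern\'andez Iglesias, \emph{On the factorization of the polar of a plane branch}, arXiv:1704.01428.

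\bibitem{KL} T.-C. Kuo and Y. C. Lu, \emph{On analytic function germs of two complex variables}, Topology 16 (1977), 299--310.

\bibitem{KP} T.-C. Kuo and A. Parusi\'nski, \emph{Newton-Puiseux roots of Jacobian determinants}, J. Algebraic Geom. 13 (2004), 579--601; arXiv:math/0211408.

\bibitem{LN} A. Lins Neto, \emph{Construction of singular holomorphic vector fields and foliations in dimension two}, J. Differential Geom. 26 (1987), 1--31.

\bibitem{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem{MM} H. Maugendre and F. Michel, \emph{On the growth behaviour of Hironaka quotients}, arXiv:1707.02219.

\bibitem{Mi} F. Michel, \emph{Jacobian curves for normal complex surfaces}, Contemp. Math. 475 (2008), 135--150.

\bibitem{NN} J. Nagy and A. N\'emethi, \emph{Lipschitz inner rates of normal surface singularities}, arXiv:2611.12380.

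\bibitem{S} M. Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. 131 (1990), 411--491.

\bibitem{W} C. T. C. Wall, \emph{Singular points of plane curves}, Cambridge Univ. Press, 2004.

\end{thebibliography}

\end{document}
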